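\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\se}{\mathsf e}
\newcommand{\st}{\mathsf t}
\newcommand{\sd}{\mathsf d}
\newcommand{\sC}{\mathsf c}
\newcommand{\sF}{\mathsf f}

\title{The number of nonisomorphic Steiner triple systems of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Xu, and Krotov counted the labeled Steiner triple systems of order $v$ with a given $2$-rank or $3$-rank, and asked for asymptotically tight formulas for the number of isomorphism classes. We give an exact formula for this number, in terms of smaller designs with prescribed symmetry, and an asymptotic formula that holds uniformly over all ranks above the classical minimum. Its relative error is $n^{-\Theta(v^2)}$, where $n$ is the size of the groups into which the dual code divides the points; as $n\to\infty$, the error is $n^{-(1/16+o(1))v^2}$. For the rank one above the minimum, the exact formula is fully explicit. We also find that there are $1\,289\,591\,542\,683$ nonisomorphic STS$(31)$ of $2$-rank $28$.
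\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ is a family of $3$-subsets (\emph{blocks}) of a set of $v$ \emph{points} that covers each pair of points exactly once. Its \emph{$p$-rank} is the rank of its incidence matrix over $\GF(p)$. Two systems are \emph{isomorphic} if a bijection between their points carries one family of blocks onto the other.

Doyen, Hubaut, and Vandensavel \cite{DHV} showed that only $p=2$ and $p=3$ are of interest, and that the classical systems, formed by the lines of binary projective and ternary affine spaces, are characterized by having minimum rank. Assmus \cite{Assmus} described the binary codes of the other systems. The labeled STS$(2^m-1)$ whose $2$-rank exceeds the minimum by one, two, and three were counted by Tonchev \cite{Ton}, V.\,Zinoviev and D.\,Zinoviev \cite{ZZ}, and D.\,Zinoviev \cite{Zin}, respectively. Jungnickel and Tonchev \cite{JT18,JT19} determined the possible binary and ternary codes and counted the systems contained in a given one. Shi, Xu, and Krotov \cite{SXK} then used M\"obius inversion to count the labeled systems of any given rank.

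Less is known about isomorphism classes. The general results \cite{Ton,JT19,SXK} are lower and upper bounds whose ratio is unbounded, since the upper bounds allow every system the largest conceivable automorphism group. Finding asymptotically tight formulas, for the various ways in which the rank can depend on $v$, is posed as a problem at the end of \cite{SXK}. Exact values have come from classifications of small orders; see Table~\ref{t:num} and the fuller table in \cite{SXK}. Systems arising as extensions of Steiner loops are studied and counted for small orders in \cite{FFG,FG}. With no restriction on the rank, Babai \cite{Babai} and Cameron \cite{Cam} proved that almost all systems have no nontrivial automorphism. This says nothing about the systems of non-full rank, which form a vanishing proportion of all systems.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|r|l|}\hline
$v$ & $p$ & $p$-rank & isomorphism classes & source\\ \hline
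15 & 2 & 13 & $5$ & \cite{TW}\\
27 & 3 & 24 & $2624$ & \cite{JMTW}\\
31 & 2 & 27 & $1239$ & \cite{Osuna}\\
31 & 2 & 28 & $1\,289\,591\,542\,683$ & Corollary~\ref{c:31}\\
63 & 2 & 58 & $68\,060\,829\,277\,319\,193\,302\,273\,209\,591\,327$ & Example~\ref{e:63}\\ \hline
\end{tabular}
\caption{Some numbers of nonisomorphic STS$(v)$ of given rank}\label{t:num}
\end{table}

In this paper, we count the isomorphism classes for every order and rank. Theorems~\ref{th:3} and~\ref{th:2} are exact formulas. They rest on a count of the systems of given rank that are invariant under a given permutation; the main theorems of \cite{SXK} are the case of the identity permutation. For the rank one above the minimum, no unknown quantities remain (Corollaries~\ref{c:n3} and~\ref{c:n2}). The formulas reproduce the first three rows of Table~\ref{t:num} by hand calculation and give the last two, which appear to be new.

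Theorem~\ref{th:as} solves the asymptotic problem of \cite{SXK} in the whole range. Let $N$ be the number of labeled systems of a given rank, other than the rank of a classical system of order $v$. The number of isomorphism classes is asymptotic to $N/v!$, with one exception: for STS$(2^m-1)$ of $2$-rank $2^m-m$ it is asymptotic to $2^{m-1}N/v!$. We determine the logarithm of the error up to a constant factor in all cases, and asymptotically unless the rank stays within a bounded distance of $v-\log_p v$.

Section~\ref{s:def} introduces the numbers that enter the formulas. Sections~\ref{s:3} and~\ref{s:2} contain the exact results for the $3$-rank and the $2$-rank, and Section~\ref{s:as} contains the asymptotic ones. In Section~\ref{s:concl} we say what remains open.

\section{Definitions and notations}\label{s:def}

\paragraph{Duality and deficiency.}
Throughout, $v\equiv1,3\bmod 6$, $v>3$, and $X$ is a fixed set of $v$ points. The \emph{dual space} $B^\perp$ of a system $B$ consists of the functions $X\to\GF(p)$ that sum to zero on every block. For $p=3$ it contains the all-one vector $\mathbf 1$. We say that $B$ has \emph{deficiency} $i$ if its $2$-rank is $v-i$ (for $p=2$) or its $3$-rank is $v-i-1$ (for $p=3$). We write $N_p(v,i)$ for the number of such systems on $X$ and $I_p(v,i)$ for the number of their isomorphism classes.

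We use two standard facts: the fixed points of an automorphism form a subsystem, and a proper subsystem of an STS$(v)$ has at most $(v-1)/2$ points.

\paragraph{Latin squares and $1$-factorizations.}
A \emph{latin square} on disjoint $n$-sets $X_1,X_2,X_3$ is a set of triples, each meeting all three sets, that covers exactly once every pair of points from different sets. An \emph{indexed $1$-factorization} is a partition of the pairs of an $n$-set $X_1$ into perfect matchings, indexed by the points of an $(n-1)$-set $X_0$. We view it as a set of triples by adding to each pair its index. As in \cite{SXK}, the numbers of STS$(n)$, of indexed $1$-factorizations, and of latin squares are denoted by $\Psi_n$, $\Pi_{n-1}$, and $\Lambda_n$, with $\Psi_0=\Pi_0=1$.

For a cycle type $\lambda$, let $\lambda^m$ be the type of the $m$th power and $z(\lambda)$ the order of the centralizer. Thus a random permutation has type $\lambda$ with probability $1/z(\lambda)$. The following \emph{local numbers} count the objects invariant under a given permutation $\theta$.
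\begin{itemize}
\item $\Psi(\lambda)$ counts STS, where $\theta$ has type $\lambda$.
\item $\Pi(\lambda,\nu)$ counts indexed $1$-factorizations, where $\theta$ has type $\lambda$ on $X_1$ and $\nu$ on $X_0$.
\item $\Lambda^{(1)}(\lambda,\eta,\nu)$ counts latin squares, where $\theta$ preserves $X_1,X_2,X_3$ and has types $\lambda,\eta,\nu$ on them. It is symmetric in its arguments.
\item $\Lambda^{(2)}(\lambda,\nu)$ counts latin squares, where $\theta$ swaps $X_1$ and $X_2$, $\theta^2$ has type $\lambda$ on $X_1$, and $\theta$ has type $\nu$ on $X_3$.
\item $\Lambda^{(3)}(\lambda)$ counts latin squares, where $\theta$ permutes the three sets cyclically and $\theta^3$ has type $\lambda$ on $X_1$.
\end{itemize}
In each case the listed types determine $\theta$ up to renaming the points within each set, so these numbers are well defined.

Table~\ref{t:loc} gives the values for latin squares of orders $3$ and $4$ (for $\Lambda^{(1)}$ and orders up to $7$, see \cite{FM}). They are found as follows. After renaming, such a square is $\{x_1+x_2+x_3=0\}$ in an abelian group $H$. Its symmetries are the coordinate permutations composed with the maps $x_s\mapsto\alpha x_s+c_s$, where $\alpha\in\mathrm{Aut}\,H$ and $c_1+c_2+c_3=0$. The groups $\mathbb Z_3$, $\mathbb Z_4$, $\mathbb Z_2^2$ give $12$, $432$, $144$ squares. The proportion of them fixed by $\theta$ equals the proportion of the $S_n^3$-conjugates of $\theta$ that are such symmetries.

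\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}\hline
 & $\Lambda^{(1)}$ & $\se\se\se$: 12, \ $\se\sC\sC$: 6, \ $\sC\sC\sC$: 3, \ $\st\st\st$: 4\\
$n=3$ & $\Lambda^{(2)}$ & $\se\se$: 6, \ $\sC\sC$: 3, \ $\se\st$: 2, \ $\sC\st$: 2\\
 & $\Lambda^{(3)}$ & $\se$: 3, \ $\st$: 1\\ \hline
 & $\Lambda^{(1)}$ & $\se\se\se$: 576, \ $\se\sd\sd$: 96, \ $\sd\sd\sd$: 32, \ $\se\sF\sF$: 24, \ $\sd\sF\sF$: 8,\\
$n=4$ & & $\st\st\st$: 16, \ $\st\sF\sF$: 8, \ $\st\sd\sd$: 32, \ $\sC\sC\sC$: 9\\
 & $\Lambda^{(2)}$ & $\se\se$: 96, \ $\sd\sd$: 16, \ $\se\st$: 24, \ $\sd\st$: 8, \ $\sd\sF$: 8, \ $\sF\sd$: 8, \ $\sF\sF$: 4, \ $\sC\sC$: 3\\
 & $\Lambda^{(3)}$ & $\se$: 18, \ $\st$: 4, \ $\sd$: 2\\ \hline
\end{tabular}
\caption{Nonzero local numbers. Here $\se$, $\st$, $\sd$, $\sC$, $\sF$ are the types of the identity, a transposition, a double transposition, a $3$-cycle, and a $4$-cycle}\label{t:loc}
\end{table}

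\paragraph{M\"obius coefficients.}
Let $h$ be an invertible linear map of a finite space over $\GF(p)$. For a monic irreducible polynomial $f$, let $e_f$ be the number of elementary divisors of $h$ that are powers of $f$. Define $\mu_l(h)$ by
\begin{equation}\label{eq:mu}
\sum_{l\ge0}\mu_l(h)\,t^l=\prod_f\ \prod_{s=0}^{e_f-1}\bigl(1-(p^st)^{\deg f}\bigr).
\end{equation}
For an affine map, $\mu_l$ refers to its linear part. These numbers do not change when $h$ is inverted or transposed. Also, $\mu_0(h)=1$, and $-\mu_1(h)$ is the number of invariant one-dimensional subspaces. The next lemma is a standard M\"obius computation; see \cite{Moller} for related ones.

\begin{lemma}\label{l:mob}
Let $h$ be an invertible linear map of $U$, and let $i\ge0$. The sum of $\mu_{\dim D-i}(h|_D)$ over the $h$-invariant subspaces $D\subseteq U$ of dimension at least $i$ equals $1$ if $\dim U=i$, and $0$ otherwise.
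\end{lemma}
\begin{proof}
Let $\mu(\cdot,\cdot)$ be the M\"obius function of the lattice of invariant subspaces. We claim that
\begin{equation}\label{eq:mu2}
\mu_l(h|_D)=\sum_{E\subseteq D,\ \dim D/E=l}\mu(E,D).
\end{equation}
We have $\mu(E,D)=0$ unless $E$ is an intersection of maximal invariant subspaces of $D$ \cite[Sect.~3.9]{Stanley}. So we may replace $D$ by its largest semisimple quotient. The lattice is then the direct product, over $f$, of the subspace lattices of $\GF(Q)^{e_f}$, where $Q=p^{\deg f}$. In such a factor the M\"obius value in codimension $m$ is $(-1)^mQ^{\binom m2}$ \cite[Sect.~3.10]{Stanley}. By the $Q$-binomial theorem, the factor contributes $\prod_{s<e_f}(1-Q^st^{\deg f})$ to the generating function. This proves \eqref{eq:mu2}.

The sum in the lemma is therefore $\sum_{\dim E=i}\sum_{E\subseteq D\subseteq U}\mu(E,D)$. The inner sum is $1$ for $E=U$ and $0$ otherwise.
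\end{proof}

\section{Non-full-3-rank STS}\label{s:3}

In this section $p=3$. Call $j\ge0$ \emph{admissible} if $n=v/3^j$ is an integer congruent to $1$ or $3$ modulo $6$. Put $q=3^j$, $V=\GF(3)^j$, and $A_j=\AGL(j,3)$. A \emph{line} is a set of three distinct elements of $V$ with zero sum, and $\cL$ is the set of lines. Let $\cD_j$ be the set of $(j+1)$-dimensional spaces that contain $\mathbf 1$ and are orthogonal to some STS on $X$.

\begin{lemma}[{\cite{JT18,JT19}; see \cite[Sect.~3]{SXK}}]\label{l:str3}
The set $\cD_j$ is nonempty if and only if $j$ is admissible. Its members arise from the partitions of $X$ into \emph{groups} $X_a$, $a\in V$, of size $n$: the space $D$ consists of the functions that are constant on each group and affine in $a$. The systems orthogonal to $D$ are the unions of arbitrarily chosen \emph{components}, namely an STS on each group and a latin square on $X_a,X_b,X_c$ for each line $\{a,b,c\}$. Their number is $\Phi_j=\Psi_n^{\,q}\Lambda_n^{q(q-1)/6}$.
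\end{lemma}

The stabilizer $G_j$ of $D$ in the symmetric group on $X$ consists of the permutations that permute the groups according to some $h\in A_j$. Hence $|G_j|=(n!)^q|A_j|$ and $|\cD_j|=v!/|G_j|$. For $g\in G_j$, let $\Fix(D,g)$ be the number of $g$-invariant systems orthogonal to $D$.

Fix $h\in A_j$. Let $d(a)$ and $d(\ell)$ be the lengths of the cycles of $h$ through $a\in V$ and $\ell\in\cL$. Let $V/h$ and $\cL/h$ be sets of representatives of these cycles. Consider the families $\lambda=(\lambda_a)_{a\in V}$, constant on the cycles of $h$, in which $\lambda_a$ is a cycle type of permutations of $X_a$. For $\ell=\{a,b,c\}$ and $d=d(\ell)$, put
\begin{equation}\label{eq:line}
\Lambda_\ell(\lambda)=
\begin{cases}
\Lambda^{(1)}\bigl(\lambda_a^{d/d(a)},\lambda_b^{d/d(b)},\lambda_c^{d/d(c)}\bigr)&\text{if $h^d$ fixes $a$, $b$, $c$,}\\[2pt]
\Lambda^{(2)}\bigl(\lambda_a^{2d/d(a)},\lambda_c^{d/d(c)}\bigr)&\text{if $h^d$ swaps $a$ and $b$,}\\[2pt]
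\Lambda^{(3)}\bigl(\lambda_a^{3d/d(a)}\bigr)&\text{if $h^d$ permutes $a$, $b$, $c$ cyclically,}
\end{cases}
\end{equation}
and define
\begin{equation}\label{eq:F3}
F_j(h)=\sum_\lambda\ \prod_{a\in V/h}\frac{\Psi(\lambda_a)}{z(\lambda_a)}\prod_{\ell\in\cL/h}\Lambda_\ell(\lambda).
\end{equation}

\begin{lemma}\label{l:F}
The average of $\Fix(D,g)$ over the permutations $g\in G_j$ that induce $h$ equals $F_j(h)$.
\end{lemma}
\begin{proof}
Let $\lambda_a$ be the type of $g^{d(a)}$ on $X_a$; it is constant on the cycles of $h$. A $g$-invariant system is determined by its components at the representatives in $V/h$ and $\cL/h$. These components must be invariant under $g^{d(a)}$ and $g^{d(\ell)}$, respectively, and are otherwise arbitrary. Thus $\Fix(D,g)=\prod_{a\in V/h}\Psi(\lambda_a)\prod_{\ell\in\cL/h}\Lambda_\ell(\lambda)$.

For a random $g$ inducing $h$, the bijections $X_a\to X_{ha}$ are uniform and independent. Hence so are the permutations $g^{d(a)}|_{X_a}$, $a\in V/h$. Each family $\lambda$ therefore has probability $\prod_{a\in V/h}1/z(\lambda_a)$.
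\end{proof}

\begin{lemma}\label{l:inv}
For every permutation $g$ of $X$, the number of $g$-invariant systems of deficiency $i$ equals
$$\sum_{j\ge i}\ \sum_{D\in\cD_j,\ gD=D}\mu_{j-i}\bigl(g|_{D/\langle\mathbf 1\rangle}\bigr)\,\Fix(D,g).$$
\end{lemma}
\begin{proof}
A $g$-invariant system $B$ is counted once in $\Fix(D,g)$ for every invariant $D$ with $\langle\mathbf 1\rangle\subseteq D\subseteq B^\perp$. By Lemma~\ref{l:mob} with $U=B^\perp/\langle\mathbf 1\rangle$, its total weight is $1$ if its deficiency is $i$, and $0$ otherwise.
\end{proof}

\begin{remark}
For the identity permutation, $\mu_{j-i}$ equals $(-1)^{j-i}3^{\binom{j-i}2}$ times the number of $i$-dimensional subspaces of $V$. In this case Lemma~\ref{l:inv} is the formula of \cite{SXK} for $N_3(v,i)$.
\end{remark}

\begin{theorem}\label{th:3}
The number of nonisomorphic STS$(v)$ of $3$-rank $v-i-1$ is
$$I_3(v,i)=\sum_{j}\frac1{|\AGL(j,3)|}\sum_{h\in\AGL(j,3)}\mu_{j-i}(h)\,F_j(h),$$
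where $j$ runs over the admissible integers with $j\ge i$, and $\mu_{j-i}$ and $F_j$ are given by \eqref{eq:mu} and \eqref{eq:F3}.
\end{theorem}
\begin{proof}
By the Cauchy--Frobenius lemma, $I_3(v,i)$ is the average over all $g$ of the number in Lemma~\ref{l:inv}. All $v!/|G_j|$ members of $\cD_j$ contribute equally. So the contribution of $j$ is the average of $\mu_{j-i}(g|_{D/\langle\mathbf 1\rangle})\Fix(D,g)$ over $g\in G_j$, for one fixed $D$. If $g$ induces $h$, then it acts on $D/\langle\mathbf 1\rangle$ as the inverse transpose of the linear part of $h$. The coefficient is thus $\mu_{j-i}(h)$, and Lemma~\ref{l:F} completes the proof.
\end{proof}

\begin{corollary}\label{c:n3}
For $v=3^{k+1}$, $k\ge1$, the number of nonisomorphic STS$(v)$ of $3$-rank $v-k-1$ is
$$-1+\frac1{|\AGL(k,3)|}\sum_{h\in\AGL(k,3)}F_k(h),$$
where \eqref{eq:F3} is evaluated with $\Psi(\lambda)=1$ and the values for $n=3$ in Table~\ref{t:loc}.
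\end{corollary}
\begin{proof}
The only other term of Theorem~\ref{th:3} has $j=k+1$, $n=1$, and $F_j=1$. The average of $\mu_1$ is $-1$, because the group is transitive on the one-dimensional subspaces.
\end{proof}

\begin{example}
The conjugacy classes of $\AGL(2,3)$ give the following values.
\begin{center}\small
\begin{tabular}{|l|cccccccccc|}\hline
order of $h$&1&2&2&3&3&3&4&6&6&8\\
number of $h$&1&9&36&8&24&48&54&72&72&$2\cdot54$\\
$F_2(h)$&1002419&3747&2073&224&224&131&99&24&24&9\\ \hline
\end{tabular}
\end{center}
The weighted sum is $1134000=432\cdot2625$. So there are $2624$ nonisomorphic STS$(27)$ of $3$-rank $24$, as was found by computer in \cite{JMTW}.
\end{example}

\section{Non-full-2-rank STS}\label{s:2}

Now $p=2$. Call $j\ge0$ \emph{admissible} if $n=(v+1)/2^j$ is either $1$ or an integer congruent to $2$ or $4$ modulo $6$. Put $q=2^j$, $V=\GF(2)^j$, $\cP=V\setminus\{0\}$, and $A_j=\GL(j,2)$. Lines are defined as before, and they lie in $\cP$. Let $\cD_j$ be the set of $j$-dimensional spaces orthogonal to some STS on $X$.

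\begin{lemma}[{\cite{JT18,JT19}; see \cite[Sect.~4]{SXK}}]\label{l:str2}
The set $\cD_j$ is nonempty if and only if $j$ is admissible. Its members arise from the partitions of $X$ into a group $X_0$ of size $n-1$ and groups $X_a$, $a\in\cP$, of size $n$: the space $D$ consists of the functions that are constant on each group and linear in $a$. The systems orthogonal to $D$ are the unions of arbitrarily chosen components, namely an STS on $X_0$, a $1$-factorization of $X_a$ indexed by $X_0$ for each $a\in\cP$, and a latin square for each line. Their number is $\Phi_j=\Psi_{n-1}\Pi_{n-1}^{q-1}\Lambda_n^{(q-1)(q-2)/6}$.
\end{lemma}

The stabilizer $G_j$ of $D$ now has order $(n-1)!\,(n!)^{q-1}|A_j|$. With the notation \eqref{eq:line}, put
\begin{equation}\label{eq:F2}
\dot F_j(h)=\sum_\lambda\frac{\Psi(\lambda_0)}{z(\lambda_0)}\prod_{a\in\cP/h}\frac{\Pi(\lambda_a,\lambda_0^{d(a)})}{z(\lambda_a)}\prod_{\ell\in\cL/h}\Lambda_\ell(\lambda).
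\end{equation}

\begin{theorem}\label{th:2}
The number of nonisomorphic STS$(v)$ of $2$-rank $v-i$ is
$$I_2(v,i)=\sum_{j}\frac1{|\GL(j,2)|}\sum_{h\in\GL(j,2)}\mu_{j-i}(h)\,\dot F_j(h),$$
where $j$ runs over the admissible integers with $j\ge i$.
\end{theorem}
\begin{proof}
The component at $a\in\cP/h$ must be invariant under $g^{d(a)}$, which has type $\lambda_a$ on $X_a$ and $\lambda_0^{d(a)}$ on $X_0$. With this change, the proof of Lemma~\ref{l:F} shows that $\dot F_j(h)$ is the average of $\Fix(D,g)$ over the $g$ inducing $h$. The proofs of Lemma~\ref{l:inv} and Theorem~\ref{th:3} then apply with $D$ and $B^\perp$ in place of their quotients by $\langle\mathbf 1\rangle$.
\end{proof}

For the systems considered in \cite{Ton}, the sum \eqref{eq:F2} can be evaluated in closed form.

\begin{corollary}\label{c:n2}
For $v=2^{k+1}-1$, $k\ge2$, the number of nonisomorphic STS$(v)$ of $2$-rank $v-k$ is
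$$-1+\frac1{|\GL(k,2)|}\sum_{h\in\GL(k,2)}2^{\,L(h)-P(h)+e(h)},$$
where $L(h)$ and $P(h)$ are the numbers of cycles of $h$ on the lines and on the points of $\mathrm{PG}(k-1,2)$, and $e(h)=\dim\ker(h-1)$.
\end{corollary}
\begin{proof}
As in Corollary~\ref{c:n3}, the term $j=k+1$ is $-1$. It remains to show that $\dot F_k(h)=2^{L(h)-P(h)+e(h)}$.

Here $n=2$, and only the latin squares can vary. Identify $X_a$ with $\{a\}\times\GF(2)$ for $a\in\cP$. A latin square is then determined by the common sum of the second coordinates in its triples. So the systems orthogonal to $D$ correspond to the vectors of $\GF(2)^{\cL}$. Let $\partial:\GF(2)^{\cL}\to\GF(2)^{\cP}$ send each line to its characteristic vector. The kernel $K$ of $G_k\to A_k$ acts by the translations in the image of $\partial^{\mathrm T}$.

The average number of fixed systems over a coset of $K$ is the number of $K$-orbits that the coset preserves. Hence $\dot F_k(h)$ is the number of fixed vectors of $h$ in $\operatorname{coker}\partial^{\mathrm T}$, or equivalently in its dual, $\ker\partial$. Let $E$ be the space of fixed vectors in $\GF(2)^{\cP}$, and let $W\subseteq E$ be the image under $\partial$ of the fixed vectors in $\GF(2)^{\cL}$. Then
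$$\log_2\dot F_k(h)=L(h)-\dim W=L(h)-P(h)+\dim E/W.$$

The map $\sigma$ that sends a subset of $\cP$ to its sum in $V$ takes $E$ onto $\ker(h-1)$ and vanishes on $W$. So $\dim E/W\ge e(h)$. For the converse, note that $E$ is spanned by the cycles $[a]$ of $h$. We show by induction on $d=d(a)$ that $[a]$ is congruent modulo $W$ to a single fixed point or to zero.

If $d$ is even, put $c=a+h^{d/2}a$. The line $\ell=\{a,h^{d/2}a,c\}$ is fixed by $h^{d/2}$, so $\partial(\ell+h\ell+\dots+h^{d/2-1}\ell)\in W$. This vector is $[a]$ plus a multiple of $[c]$, and $d(c)\le d/2$.

If $d$ is odd, let $x$ be $[a]$ plus the fixed point $\sigma[a]$ (omitted if $\sigma[a]=0$). Then $\sigma x=0$, and $x$ is supported in $\ker(h^d-1)$. The Hamming code is spanned by its words of weight $3$, so $x=\partial u$ for a sum $u$ of lines in $\ker(h^d-1)$. As $x$ is fixed and $d$ is odd, $x=\partial(u+hu+\dots+h^{d-1}u)\in W$.

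Thus the fixed points span $E/W$. Every line of $\ker(h-1)$ lies in $W$, so the fixed points of a basis of $\ker(h-1)$ already span $E/W$. Hence $\dim E/W\le e(h)$.
\end{proof}

\begin{example}\label{e:63}
For a conjugacy class, let $C$ be the order of the centralizer and $x=L-P+e$. The class contributes $2^x/C$. For $k=4$ the $14$ classes are as follows; each of the last two columns occurs twice.
\begin{center}\small
\begin{tabular}{|c|cccccccccccc|}\hline
$C$&20160&192&96&16&8&180&18&12&6&15&7&15\\
$x$&24&15&14&8&7&10&8&6&5&4&3&2\\
$e$&4&3&2&2&1&0&2&0&1&0&1&0\\ \hline
\end{tabular}
\end{center}
The total is $1240$, which gives the number $1239$ of \cite{Osuna}. For $k=5$ the $27$ pairs $(C,x)$ are
\begin{gather*}
(9999360,129),\ (21504,80),\ (1536,71),\ (384,43),\ (128,42),\ (32,36),\ (16,21),\\
(504,45),\ (24,28),\ (12,15),\ (180,45),\ (12,25),\ (15,25),
\end{gather*}
two copies each of $(42,18)$, $(14,11)$, $(21,6)$, $(15,9)$, and six copies of $(31,4)$. Summing and subtracting $1$ gives the last row of Table~\ref{t:num}.
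\end{example}

\begin{corollary}\label{c:31}
There are exactly $1\,289\,591\,542\,683$ nonisomorphic STS$(31)$ of $2$-rank $28$.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{th:2} with $i=3$. For $j=3$ we have $n=4$ and $\Psi(\lambda_0)=1$. The number $\Pi(\lambda,\nu)$ is $z(\nu)$ if $\lambda$ acts on the three $1$-factors of $K_4$ with type $\nu$, and $0$ otherwise. So the nonzero weights $\Pi(\lambda,\nu)/z(\lambda)$ are $\frac14,\frac34,\frac12,\frac12,1$ for $(\lambda,\nu)=(\se,\se),(\sd,\se),(\st,\st),(\sF,\st),(\sC,\sC)$, respectively.

For $h=1$, the product $\prod\Lambda_\ell(\lambda)$ runs over the seven lines of the Fano plane. For the other $h\in\GL(3,2)$, write $\alpha,\beta,\gamma$ for the types at the fixed points in $\cP$ and $\xi,\eta$ for the types at the longer cycles. The product is then
\begin{align*}
\text{order }2:&\quad\Lambda^{(1)}(\alpha,\beta,\gamma)\,\Lambda^{(2)}(\xi,\alpha)\,\Lambda^{(2)}(\eta,\alpha)\,\Lambda^{(1)}(\beta^2,\xi,\eta)\,\Lambda^{(1)}(\gamma^2,\xi,\eta),\\
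\text{order }3:&\quad\Lambda^{(3)}(\xi)\,\Lambda^{(1)}(\alpha^3,\xi,\eta)\,\Lambda^{(1)}(\xi,\eta,\eta),\\
\text{order }4:&\quad\Lambda^{(2)}(\xi,\alpha)\,\Lambda^{(2)}(\eta,\alpha^2)\,\Lambda^{(1)}(\xi^2,\eta,\eta)\qquad(\text{$\xi$ at the $2$-cycle}),\\
\text{order }7:&\quad\Lambda^{(1)}(\xi,\xi,\xi).
\end{align*}
Splitting \eqref{eq:F2} according to $\lambda_0$ and using Table~\ref{t:loc}, we get $\dot F_3(h)=S_{\se}/6+S_{\st}/2+S_{\sC}/3$ with the following values.
\begin{center}\small
\begin{tabular}{|c|c|r|r|r|}\hline
order of $h$&number of $h$&$S_{\se}$&$S_{\st}$&$S_{\sC}$\\ \hline
1&1&1299815174504448&2326528&4782969\\
2&21&4353564672&25473024&6561\\
3&56&118368&160&376704\\
4&42&207360&86400&81\\
7&48&168&8&9\\ \hline
\end{tabular}
\end{center}
For instance, in the first entry the points of type $\se$ form the whole plane, a line, a point, or the empty set. This gives $144^7+7\cdot3^4\cdot144\cdot24^6+7\cdot3^6\cdot24^3\cdot8^4+24^7$. The term $j=3$ is
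$$216651381573816/168=1289591556987.$$

By Example~\ref{e:63}, the term $j=4$ is $-\sum(2^e-1)2^x/C=-14304$. The term $j=5$ is the average of $\mu_2$ over $\GL(5,2)$. By \eqref{eq:mu2} and transitivity on the subspaces of codimension $2$, it equals the average of $\mu_2$ over $\GL(2,2)$, which is $(2+3\cdot0-2)/6=0$.
\end{proof}

\section{Asymptotics for all ranks}\label{s:as}

We now treat both primes together. Let $i$ be admissible, and let $q=p^i$, $n$, $V$, and $G=G_i$ be as above. If $n=1$, the only system is the classical one, so we assume $n\ge2$. Fix $D\in\cD_i$. Let $\cB$ be the set of the $\Phi_i$ systems orthogonal to $D$, and $\cB^*$ the subset of those with dual space exactly $D$. Write $\Fix(g)$ and $\Fix^*(g)$ for the numbers of $g$-invariant systems in $\cB$ and $\cB^*$.

If $n\ge3$, let $Z$ be the trivial subgroup of $G$. If $n=2$ (so $p=2$), let $Z$ consist of the maps $(a,x)\mapsto(a,x+\varphi(a))$ with $\varphi$ linear, in the coordinates from the proof of Corollary~\ref{c:n2}. In both cases $Z$ fixes every system in $\cB$. Put $\kappa=|Z|$, so that $\kappa=(v+1)/2$ for $n=2$ and $\kappa=1$ otherwise.

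The isomorphism classes of deficiency $i$ correspond to the orbits of $G$ on $\cB^*$, and $N_p(v,i)=v!\,|\cB^*|/|G|$. Whenever $\cB^*$ is nonempty, we therefore have
\begin{equation}\label{eq:eps}
I_p(v,i)=(\kappa+\varepsilon)\frac{N_p(v,i)}{v!},\qquad\text{where}\quad\varepsilon=\sum_{g\in G\setminus Z}\frac{\Fix^*(g)}{|\cB^*|}.
\end{equation}

We use the following known estimates. As $n\to\infty$ through the orders for which the objects exist, each of
$$6\ln\Psi_n,\qquad2\ln\Pi_{n-1},\qquad\ln\Lambda_n$$
equals $n^2(\ln n-2+o(1))$; see \cite{Keevash,LL}, \cite{FJS,LL}, and \cite[Ch.~17]{vLW}, respectively. By Lemmas~\ref{l:str3} and~\ref{l:str2}, it follows that
\begin{equation}\label{eq:Phi}
\ln\Phi_i=\frac{v^2}6\bigl(\ln n-2+o(1)\bigr)\qquad\text{as $n\to\infty$, uniformly in $i$.}
\end{equation}
We also need two lower bounds for regular graphs of degree $k-O(1)$. If such a graph has $k$ vertices and $k$ is even, it has at least $k^{(1/2-o(1))k^2}$ $1$-factorizations \cite{FJS}. If it is bipartite with parts of size $k$, it has at least $k^{(1-o(1))k^2}$, by repeated use of the van der Waerden permanent bound \cite{vLW}.

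\begin{lemma}\label{l:exact}
There is $c>0$ such that $|\cB^*|\ge(1-e^{-cv^2})\Phi_i$ for all large $v$ and all admissible $i$.
\end{lemma}
\begin{proof}
If $i+1$ is not admissible, then $\cB^*=\cB$. Otherwise, each system in $\cB\setminus\cB^*$ is orthogonal to one of the at most $p^v$ members of $\cD_{i+1}$ that contain $D$. So $|\cB\setminus\cB^*|\le p^v\Phi_{i+1}$.

For $n$ above some constant, \eqref{eq:Phi} gives $\Phi_{i+1}/\Phi_i\le p^{-v^2/7}$. For each of the finitely many smaller $n$,
$$\ln\frac{\Phi_{i+1}}{\Phi_i}=\frac{q^2}6\ln\frac{\Lambda_{n/p}^{p^2}}{\Lambda_n}+O(q)\le-\frac{q^2}6\ln2+O(q).$$
Here we used $\Lambda_n\ge\Lambda_p\Lambda_{n/p}^{p^2}$, which follows by replacing the cells of a latin square of order $p$ with arbitrary squares of order $n/p$.
\end{proof}

Part (a) of the next lemma adapts the argument of Babai \cite{Babai} and Cameron \cite{Cam}. It is too weak when $n$ is small, and part (b) covers that case.

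\begin{lemma}\label{l:upper}
{\rm(a)} We have $\Phi_i\le n^{v^2/6}$, and $\Fix(g)\le n^{5v^2/48+v/4}$ for every $g\in G$, $g\ne1$.

{\rm(b)} For each $n\ge2$ there is $c_n>0$ such that $\Fix(g)\le e^{-c_nv^2}\Phi_i$ for all large $v$ and all $g\in G\setminus Z$.
\end{lemma}
\begin{proof}
(a) A $g$-invariant system can be built by repeatedly taking the first uncovered pair, choosing its third point, and adding the orbit of this block. If the pair lies in $X_a$ and $X_b$, the third point lies in $X_{-a-b}$. So each step offers at most $n$ choices. For $g=1$ there are fewer than $v^2/6$ steps.

An automorphism $g\ne1$ fixes at most $(v-1)/2$ points, and hence at most $v^2/24$ blocks pointwise. Any other fixed block contains at least two moved points, and a moved point $x$ lies in at most one fixed block, the block through $x$ and $gx$. So the number of block orbits is at most $\frac12(v^2/6+v^2/24+v/2)$.

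(b) Assume $\Fix(g)>0$, and let $g$ induce $h$. The components of a random system in $\cB$ are independent and uniform. The latin squares along a cycle of $d\ge2$ lines form a $g$-invariant set with probability at most $\Lambda_n^{1-d}\le2^{-d/2}$. Note also that at most $q$ lines are fixed by $h$ without being fixed pointwise.

Let $n=2$. If $h=1$, then $g$ switches an even number of groups on each line, which means that $g\in Z$. So $h\ne1$, and its fixed points form a proper subspace. Thus $h$ moves at least $q^2/8-O(q)$ lines, and the bound follows.

Let $n\ge3$. Then no nontrivial $(\alpha,\beta,\gamma)\in S_n^3$ preserves all latin squares. Indeed, suppose that $\alpha\ne1$, and take $\rho$ not commuting with $\alpha$. The commutator of $(\alpha,\beta,\gamma)$ with $(\rho,1,1)$ would also preserve all squares. But it has the form $(\alpha',1,1)$ with $\alpha'\ne1$, and so preserves none.

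At most $q/2$ groups are fixed pointwise by $g$, and at most $q^2/24$ lines involve only such groups. Hence there are $q^2/8-O(q)$ lines each of which is either moved by $h$ or carries a nontrivial action of $g$ preserving its three groups. In the second case its square is invariant with probability at most $1-1/\Lambda_n$. Multiplying over the cycles of lines gives
$$\Fix(g)/\Phi_i\le\max\bigl(2^{-1/2},\,1-1/\Lambda_n\bigr)^{q^2/8-O(q)}.\qedhere$$
\end{proof}

We next show that the exponent $5/48$ is attained for every rank.

\begin{lemma}\label{l:lower}
As $n\to\infty$, uniformly in $i$, there is an involution $\tau\in G$ with $\Fix^*(\tau)\ge n^{(5/48-o(1))v^2}$.
\end{lemma}
\begin{proof}
Let $u=|X_0|$, so that $u\equiv1,3\bmod6$. Choose $s\in\{6,12,18,24\}$ with $8\mid u+1+s$, and put
$$k=(u+1+s)/4,\qquad f=u-2k=2k-1-s.$$
Then $k$ is even. Since $f$ is odd and $2f\equiv u-1\bmod3$, we have $f\equiv1,3\bmod6$.

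Write $X_a=E_a\cup(Y_a\times\{0,1\})$, where $Y_a=\{a\}\times\mathbb Z_k$. Thus $|E_a|=f$ if $p=3$ or $a=0$, and $|E_a|=f+1$ otherwise. Put $s'=s+1$ for $p=3$ and $s'=s$ for $p=2$. Then $|E_{-a-b}|$ equals $2k-s'$ if $a\ne b$, and $2k-1-s$ if $a=b$. Let $\tau$ fix $E=\bigcup E_a$ pointwise and switch the last coordinate of every other point. We build $\tau$-invariant systems in three steps.

\emph{Step 1.} On $E$, choose an STS whose dual space is exactly the restriction of $D$. By Lemma~\ref{l:exact} and \eqref{eq:Phi}, there are $n^{(1/24+o(1))v^2}$ choices.

\emph{Step 2.} Let $R$ consist of the following triples on $\bigcup Y_a$.
\begin{itemize}
\item If $p=3$ or $a=0$: the translates in $Y_a$ of the first $s/6$ of the triples $\{0,1,3\}$, $\{0,4,9\}$, $\{0,6,13\}$, $\{0,8,18\}$.
\item If $p=2$ and $a\ne0$: the triples $\{(a,x-y),(a,x+y),(0,x)\}$ with $x\in\mathbb Z_k$ and $1\le y\le s/2$.
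\item For each line $\{a,b,c\}$, in some fixed order: the triples $\{(a,x),(b,x+y),(c,x+2y)\}$ with $x\in\mathbb Z_k$ and $0\le y<s'$.
\end{itemize}
For large $k$, no pair is covered twice. The covered pairs form an $s$-regular graph inside each $Y_a$, and an $s'$-regular bipartite graph between any two sets $Y_a$, $Y_b$. Take as blocks the two copies of $R$ with last coordinate $0$ and $1$.

\emph{Step 3.} For each unordered pair $a,b\in V$, possibly with $a=b$, we split the uncovered pairs joining $Y_a\times\{0,1\}$ to $Y_b\times\{0,1\}$ into $\tau$-invariant perfect matchings. A pair $\{y,y'\}$ has the \emph{parallel} lifts $\{(y,e),(y',e)\}$ and the \emph{crossed} lifts $\{(y,e),(y',1-e)\}$, where $e=0,1$. Choose a $1$-factorization of the graph of pairs between $Y_a$ and $Y_b$ not covered by $R$, and take its parallel lifts. Choose a $1$-factorization of the graph of all pairs between $Y_a$ and $Y_b$, and take its crossed lifts. If $a=b$, add the matching formed by the pairs $\{(y,0),(y,1)\}$.

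We obtain $2k-s'$ matchings if $a\ne b$, and $2k-1-s$ if $a=b$. Assign them bijectively to the points of $E_{-a-b}$, and extend each pair to a block by the point assigned to its matching.

Every pair is now covered exactly once. In particular, a point of $E_c$ meets a point of $Y_a\times\{0,1\}$ only in the matching assigned to it for $b=-a-c$. The resulting system is $\tau$-invariant and belongs to $\cB$. Step~3 offers at least $k^{(2-o(1))k^2}$ choices for each pair $a\ne b$, and at least $k^{(1-o(1))k^2}$ for each $a=b$. In total this is at least $k^{(1-o(1))q^2k^2}=n^{(1/16-o(1))v^2}$. As $\frac1{24}+\frac1{16}=\frac5{48}$, it remains to check that these systems lie in $\cB^*$.

Suppose that one of them has a dual vector outside $D$. By Step~1, we can subtract an element of $D$ and get a nonzero dual vector $x$ that vanishes on $E$. If $p=3$, then $x$ has exactly $v/3$ zeros by Lemma~\ref{l:str3}, whereas $|E|>v/3$. If $p=2$, then the zeros of $x$ form a subsystem of order $(v-1)/2$ by Lemma~\ref{l:str2}. It properly contains the subsystem $E$, because $|E|=(v-1-qs)/2$. This is impossible, since $|E|>v/4$.
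\end{proof}

\begin{theorem}\label{th:as}
There is $c>0$ such that, for all large $v$, both $p\in\{2,3\}$, and all admissible $i$ with $n\ge2$,
$$I_p(v,i)=(\kappa+\varepsilon)\frac{N_p(v,i)}{v!},\qquad n^{-v^2/6}\le\varepsilon\le n^{-cv^2},$$
where $\kappa=(v+1)/2$ if $n=2$, and $\kappa=1$ otherwise. Moreover, as $n\to\infty$, uniformly in $i$,
$$\varepsilon=n^{-(1/16+o(1))v^2}.$$
\end{theorem}
\begin{proof}
By Lemma~\ref{l:exact}, $\Phi_i/2\le|\cB^*|\le\Phi_i$. Also, $|G|\le v!=e^{o(v^2)}$. The last assertion now follows from \eqref{eq:eps}, \eqref{eq:Phi}, and Lemmas~\ref{l:upper}(a) and~\ref{l:lower}, since $\frac16-\frac5{48}=\frac1{16}$. It gives both inequalities for all $n$ above some constant. For each of the finitely many smaller $n$, the upper bound follows from Lemma~\ref{l:upper}(b).

For the lower bound with $n$ bounded, recall that $|\cB^*|\le n^{v^2/6}$. So it suffices to find one system of deficiency $i$ with an automorphism that moves a dual vector, as the elements of $Z$ move none. Here $i$ is large, so Lemma~\ref{l:exact} provides a system $B'$ of deficiency $i-1\ge1$ with the same $n$.

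If $p=3$, take the direct product of $B'$ with the STS$(3)$ on $\GF(3)$. Its dual vectors have the form $(y,e)\mapsto\alpha(y)+e\beta(y)$. The blocks lying over those of $B'$ force $\alpha\in B'^\perp$ and $\beta$ constant, and these conditions suffice. So the deficiency is $i$, and $(y,e)\mapsto(y,-e)$ is the required automorphism.

If $p=2$, take the direct product of the Steiner loop of $B'$ with $\mathbb Z_2$. Dual vectors are the loop homomorphisms to $\mathbb Z_2$, so the deficiency is again $i$. For a nonzero $\varphi\in B'^\perp$, the map $(y,e)\mapsto(y,e+\varphi(y))$ is the required automorphism.
\end{proof}

\begin{corollary}\label{c:as}
Under the hypotheses of Theorem~\ref{th:as}, for some constant $c'>0$,
\begin{align*}
I_3(v,i)&=\bigl(1+O(e^{-c'v^2})\bigr)\,\frac{\Psi_n^{\,q}\,\Lambda_n^{q(q-1)/6}}{(n!)^q\,|\AGL(i,3)|},\\
I_2(v,i)&=\bigl(1+O(e^{-c'v^2})\bigr)\,\frac{\kappa\,\Psi_{n-1}\,\Pi_{n-1}^{q-1}\,\Lambda_n^{(q-1)(q-2)/6}}{(n-1)!\,(n!)^{q-1}\,|\GL(i,2)|}.
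\end{align*}
As $n\to\infty$, both are $\bigl((1+o(1))n/e^2\bigr)^{v^2/6}$. The proportion of isomorphism classes with more than $\kappa$ automorphisms lies between $\varepsilon/(\kappa+\varepsilon)$ and $2\varepsilon/(\kappa+\varepsilon)$.
\end{corollary}
\begin{proof}
The estimates follow from $N_p(v,i)/v!=|\cB^*|/|G|$, Lemma~\ref{l:exact}, and \eqref{eq:Phi}. For the last claim, observe that $\varepsilon N_p(v,i)/v!$ is the sum of $1-\kappa/|\mathrm{Aut}\,B|$ over the isomorphism classes. Since $Z$ is a subgroup of $\mathrm{Aut}\,B$ for $B\in\cB^*$, each nonzero term lies between $1/2$ and $1$.
\end{proof}

\section{Concluding remarks}\label{s:concl}

Like the formulas of \cite{SXK}, ours involve the numbers of smaller designs. Corollary~\ref{c:as} is fully numerical whenever these are known, in particular for all $n\le10$ and all $i$. We do not obtain an asymptotic equivalent in elementary functions when $n$ is unbounded. For instance, $I_3(3n,1)\sim\Psi_n^3\Lambda_n/(6\,n!^3)$, so such an equivalent would give one for $\Psi_n^3\Lambda_n$, and none is known even for $\Lambda_n$. For $i=0$, the exact formulas involve systems of order $v$ itself and give no reduction. Theorem~\ref{th:as} does apply to this case, and it shows that the exponent $5/48$ in \cite{Cam} cannot be lowered.

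For bounded $n$, Theorem~\ref{th:as} determines $\ln\varepsilon$ only up to a constant factor. It would be interesting to find the limit of $v^{-2}\ln\varepsilon$ for each $n$.

Finally, Theorems~\ref{th:3} and~\ref{th:2} reduce two more of the open entries in the table of \cite{SXK}, the STS$(31)$ of $2$-rank $29$ and the STS$(27)$ of $3$-rank $25$, to local numbers of order at most $8$ and $9$, respectively. We have not carried out these computations.

\end{document}
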